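# A Short Proof of the Smoothness Theorem for Diverse Populations of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a routing game may choose routes by costs that differ from the true ones, each type with its own bias. Meir and Parkes bounded the true equilibrium cost of a type using only its own bias, the smoothness of the costs, and the serial-parallel width of the network. We prove their theorem in under a page, from one inequality on cuts and two on single edges. The proof needs no auxiliary equilibrium and no price of anarchy theorem. It also removes one hypothesis from the theorem and one factor from the bound. For affine costs, the remaining constant is optimal.

## 1 Introduction

People who share a road network rarely agree on what a route costs. One driver overestimates congestion, another is sensitive to tolls, and a third does not know that some road exists. Each of them still adds to the delay of the others. An analyst would like a guarantee for each group of drivers that does not require understanding all the other groups.

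Meir and Parkes [8] gave such a guarantee for nonatomic routing games. Their main result, the *smoothness theorem*, states that on a network of serial-parallel width at most $k$, the true cost of type $i$ in any equilibrium $\mathbf f$ of the biased game satisfies

$$SC_i(\mathbf G,\mathbf f)\ \le\ \frac{r_i}{r}\cdot\frac{\lambda\,\lambda^i\,\hat\lambda^i}{(1-\sqrt\mu)^2(1-\mu^i)(1-\hat\mu^i)}\cdot\frac1k\,OPT(\mathbf G^{i,(k)}).\tag{MP}$$

Here $r_i/r$ is the share of type $i$ in the population. The three pairs of parameters describe the true costs, the perceived costs, and the relation between them. The benchmark is the optimum for a population that is $k$ times larger and entirely of type $i$.

*Research goals.* The proof in [8] passes through an equilibrium of a second game, played by this larger population. Their *externality theorem* compares $\mathbf f$ with that equilibrium. The classical price of anarchy theorem [3] compares that equilibrium with the benchmark in perceived costs, and a further lemma converts perceived costs to true ones. We ask two questions:

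- Can $\mathbf f$ be compared with the benchmark directly?
- Is the factor $\lambda^i/(1-\mu^i)$, which pays for the inefficiency of the second equilibrium, needed at all?

### 1.1 Paper structure and contribution

Section 2 gives the definitions. Section 3.1 contains the whole proof of (MP), without the factor $\lambda^i/(1-\mu^i)$ and without assuming that the perceived costs are smooth.

The idea is to subtract $\sqrt\mu$ times the equilibrium flow from the optimal flow. A surplus remains on every cut, so the surplus must cover the full perceived distance from source to target. On each edge, its perceived cost can be charged to the true cost of the optimum.

The later sections are not needed for this proof. Sections 3.2 and 3.3 find the best constant for polynomial costs. Section 4 obtains the externality theorem from the same cut inequality. Appendix A examines the width hypothesis when types have different terminals, a case in which it must be read with care.

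### 1.2 Related Work

The closest work is [8], and we know of no other proof of (MP). We reuse three of its ideas, with proofs: counting how often a path crosses a minimal cut, evaluating biased smoothness at zero, and stretching a load by $1/\sqrt\mu$. The new step is to apply the count and the stretch to the surplus of the optimal flow. Biased smoothness has its origins in work on specific biases, such as that of Bonifaci et al. [2] on tolls.

Comparing an equilibrium with a flow of larger demand is the approach of Roughgarden and Tardos [10]. Roughgarden's exposition for parallel links [9, Section 3.3] counts a surplus much as we do on a single cut. Our summation over distance cuts is the standard proof of the width–length inequality (see Duffin [5] and Lehman [7]).

Deligkas and Meir [4] characterize the acyclic networks of bounded serial-parallel width. For particular kinds of heterogeneity, Acemoglu et al. [1] study agents who are unaware of some edges. Kleer and Schäfer [6] give tight bounds for bounded cost deviations in series-parallel networks, relative to the unbiased equilibrium.

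## 2 Preliminaries

We use the model of [8], and write $z^+=\max\{z,0\}$.

### 2.1 Nonatomic routing games

A game $\mathbf G$ is played on a finite directed multigraph $G=(V,E)$. Type $i$ has mass $r_i>0$ and terminals $s_i\ne t_i$, and $r=\sum_i r_i$. Let $A_i\neq\emptyset$ be the set of simple $s_i$–$t_i$ paths, and let $A=\bigcup_iA_i$. The game is *symmetric* if all types have the same terminals.

Edge $e$ has a true cost function $c_e$, which type $i$ perceives as $\hat c^i_e$. The perceived costs define the *biased game* $\hat{\mathbf G}$. All cost functions are nonnegative, continuous and nondecreasing.

*Flows and social cost.* A flow $\mathbf f$ divides each mass $r_i$ into amounts $f_{p,i}\ge0$ over the paths $p\in A_i$. With $f_e$ the total load on $e$, the true costs of type $i$ and of the whole population are

$$SC_i(\mathbf G,\mathbf f)=\sum_{p\in A_i}f_{p,i}\sum_{e\in p}c_e(f_e),\qquad SC(\mathbf G,\mathbf f)=\sum_{e\in E}f_ec_e(f_e).$$

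The minimum of $SC$ is $OPT(\mathbf G)$. Replacing the population by $kr$ agents of type $i$ gives the games $\mathbf G^{i,(k)}$ and $\hat{\mathbf G}^{i,(k)}$.

*Equilibrium.* A flow $\mathbf f$ is an equilibrium of $\hat{\mathbf G}$ if each type $i$ uses only shortest paths for the lengths $\hat c^i_e(f_e)$. The *biased price of anarchy* (BPoA) is the supremum of $SC(\mathbf G,\mathbf f)/OPT(\mathbf G)$ over these equilibria.

*Smoothness.* Let $\lambda,\hat\lambda\ge0$, $0\le\mu<1$ and $\hat\mu<1$. A function $c$ is *$(\lambda,\mu)$-smooth* if

$$y\,c(x)\le\lambda\,y\,c(y)+\mu\,x\,c(x)\qquad\text{for all }x,y\ge0.\tag{1}$$

It is *$(\hat\lambda,\hat\mu)$-biased-smooth* with respect to $\hat c$ if

$$(1-\hat\mu)\,x\,c(x)+\hat c(x)(y-x)\le\hat\lambda\,y\,c(y)\qquad\text{for all }x,y\ge0.\tag{2}$$

### 2.2 Serial-parallel Width

An $s$–$t$ *cut* is a set of edges that meets every $s$–$t$ path. It is *minimal* if no proper subset is a cut. A *network* is a graph with terminals $s,t$ in which each edge lies on a simple $s$–$t$ path. Its *serial-parallel width* $\mathrm{SPW}(G)$ is the largest number of edges shared by a simple $s$–$t$ path and a minimal $s$–$t$ cut.

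For a type $i$ in a game, we read the hypothesis $\mathrm{SPW}(G)\le k$ as

$$|p\cap S|\le k\quad\text{for every }p\in A\text{ and every minimal }s_i\text{–}t_i\text{ cut }S.\tag{W}$$

In a symmetric game, this is exactly the definition. When types have different terminals, (W) is the property that the proof in [8] uses, at the step where it treats the path of an arbitrary agent as a member of $A_i$.

One could instead measure the width between the terminals of the network, or between those of type $i$ alone. Appendix A shows that on acyclic graphs either reading implies (W). It also shows that in the remaining case, asymmetric games on graphs with cycles, (MP) is false under these readings.

## 3 Structure-dependent Bounds

### 3.1 Upper bound

**Theorem 3.1 (Smoothness theorem).** *Let type $i$ satisfy (W). Suppose that every $c_e$ is $(\lambda,\mu)$-smooth, and is $(\hat\lambda^i,\hat\mu^i)$-biased-smooth with respect to $\hat c^i_e$. Then every equilibrium $\mathbf f$ of $\hat{\mathbf G}$ satisfies*

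$$SC_i(\mathbf G,\mathbf f)\ \le\ \frac{r_i}{r}\cdot\frac{\lambda}{(1-\sqrt\mu)^2}\cdot\frac{\hat\lambda^i}{1-\hat\mu^i}\cdot\frac1k\,OPT(\mathbf G^{i,(k)}).$$

*In particular, (MP) holds whenever every $\hat c^i_e$ is $(\lambda^i,\mu^i)$-smooth.*

Nothing is assumed about the biases of the other types. The network enters only through the following lemma, which involves neither cost functions nor equilibria.

**Lemma 3.2.** *Let type $i$ satisfy (W). Let $\mathbf f$ be any flow of $\mathbf G$, let $\mathbf g$ be any flow of $\mathbf G^{i,(k)}$, and let $0<\rho<1$. If $L$ is the distance from $s_i$ to $t_i$ under edge lengths $\ell_e\ge0$, then*

$$(1-\rho)\,kr\,L\ \le\ \sum_{e\in E}\ell_e\,(g_e-\rho f_e)^+ .$$

*Proof.* Give edge $e$ the weight $(g_e-\rho f_e)^+$. Every $s_i$–$t_i$ cut contains a minimal cut $S$. Each of the $kr$ units of $\mathbf g$ crosses $S$ at least once, and each of the $r$ units of $\mathbf f$ crosses it at most $k$ times. So every cut has weight at least

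$$\sum_{e\in S}(g_e-\rho f_e)\ \ge\ (1-\rho)\,kr .$$

Let $D(v)$ be the distance from $s_i$ to $v$. For each $\theta\in[0,L)$, the edges $(u,v)$ with $D(u)\le\theta<D(v)$ form a cut. Since $D(v)\le D(u)+\ell_e$, an edge $e=(u,v)$ belongs to this cut only for $\theta$ in an interval of length at most $\ell_e$. Integrating the weight of the cut over $\theta$ gives the claim. ∎

*Proof of Theorem 3.1.* We may assume $\mu>0$, since (1) remains true when $\mu$ increases and the bound is continuous in $\mu$. Put $\rho=\sqrt\mu$. Let $\mathbf g$ be an optimal flow of $\mathbf G^{i,(k)}$, and let $L$ be the distance from $s_i$ to $t_i$ under the lengths $\ell_e=\hat c^i_e(f_e)$.

Taking $y=0$ in (2) gives $(1-\hat\mu^i)c_e(f_e)\le\ell_e$ whenever $f_e>0$. Every path used by type $i$ has length $L$, so

$$(1-\hat\mu^i)\,SC_i(\mathbf G,\mathbf f)\le r_iL.\tag{3}$$

Next, apply (2) at $(x,y)=(f_e,\,g_e/\rho)$, drop its nonnegative first term, and multiply by $\rho$. Then apply (1) at $(x,y)=(g_e/\rho,\,g_e)$, where $\mu x=\rho g_e$. These two steps give

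$$\ell_e\,(g_e-\rho f_e)\ \le\ \hat\lambda^i\,g_e\,c_e(g_e/\rho)\ \le\ \frac{\lambda\hat\lambda^i}{1-\rho}\,g_e\,c_e(g_e).\tag{4}$$

The right side is nonnegative, so it also bounds $\ell_e(g_e-\rho f_e)^+$. By Lemma 3.2,

$$(1-\rho)\,kr\,L\ \le\ \frac{\lambda\hat\lambda^i}{1-\rho}\,OPT(\mathbf G^{i,(k)}).$$

Substituting this into (3) proves the bound.

Finally, we deduce (MP). If all $\hat c^i_e$ vanish, then $SC_i=0$ by (3). Otherwise, (1) applied to a nonzero $\hat c^i_e$ at $x=y$ gives $\lambda^i/(1-\mu^i)\ge1$. ∎

### 3.2 Implications

Smoothness of the true costs was used only in the second inequality of (4). For polynomials we can bound that step directly, as [8] does in its structure-independent analysis. Let $K_d=(d+1)^{d+1}/d^d$.

**Corollary 3.3.** *Suppose that the true costs are polynomials of degree at most $d\ge1$ with nonnegative coefficients.*

1. *Theorem 3.1 holds with $K_d$ in place of $\lambda/(1-\sqrt\mu)^2$.*
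2. *If the game is symmetric and its types all satisfy the hypotheses of Theorem 3.1, then*
$$\mathrm{BPoA}\le K_d\,k^d\sum_i\frac{r_i}{r}\cdot\frac{\hat\lambda^i}{1-\hat\mu^i}.$$

*Proof.* For the first part, take $\rho=d/(d+1)$ and use $c_e(g_e/\rho)\le\rho^{-d}c_e(g_e)$ in (4). The constant becomes $\rho^{-d}/(1-\rho)=K_d$. For the second, scaling an optimal flow by $k$ gives $OPT(\mathbf G^{i,(k)})\le k^{d+1}OPT(\mathbf G)$, and we sum over types. ∎

### 3.3 Lower bound

Affine costs are $(1,\frac14)$-smooth, so for them the constant in Theorem 3.1 is $4=K_1$. No smaller constant is possible.

**Proposition 3.4.** *For every $d\geq 1$, the constant $K_d$ in Corollary 3.3(1) is optimal, even on two parallel links.*

*Proof.* Fix $\alpha>1$ and $0<\varepsilon<1$. The true costs of the links are $c_a\equiv\alpha(1-\varepsilon)^d$ and $c_b(x)=x^d$. Type 1 has mass $\varepsilon$, perceives $c_b$ as $\alpha x^d$, and perceives $c_a$ correctly. Type 2 has mass $1-\varepsilon$ and is unbiased. Sending type 1 on $a$ and type 2 on $b$ is an equilibrium, with $SC_1=\varepsilon\alpha(1-\varepsilon)^d$. Also $k=r=1$ and $OPT\le1$.

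For link $b$ and $\hat\mu^1=0$, the left side of (2) is $\alpha x^dy-(\alpha-1)x^{d+1}$. It is maximized at $x=\frac{\alpha d}{(\alpha-1)(d+1)}y$, so (2) holds with

$$\hat\lambda^1=\frac{\alpha^{d+1}}{K_d(\alpha-1)^d}.$$

Taking $x=y$ shows that $\hat\lambda^1\ge1$, so (2) holds for link $a$ too. Thus

$$\frac{SC_1}{r_1\,\hat\lambda^1\,OPT}\ \ge\ K_d\,(1-1/\alpha)^d(1-\varepsilon)^d .$$

The right side tends to $K_d$ as $\alpha\to\infty$ and $\varepsilon\to0$. ∎

## 4 Bounding Externalities

The externality theorem of [8] is no longer a step toward (MP), but it also follows from Lemma 3.2. It concerns only perceived costs and needs no smoothness.

**Theorem 4.1 (Externality theorem).** *Let type $i$ satisfy (W). Let $C^{i,*}$ and $C^{i,(k)}$ be the perceived costs of a type $i$ agent in an equilibrium $\mathbf f$ of $\hat{\mathbf G}$ and an equilibrium $\mathbf g$ of $\hat{\mathbf G}^{i,(k)}$, respectively. Then $C^{i,*}\le C^{i,(k)}$.*

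*Proof.* Choose $\rho<1$ so close to $1$ that, on every edge, $g_e>\rho f_e$ implies $g_e\ge f_e$. Give length $0$ to the edges with $g_e>\rho f_e$, and length $1$ to the others. Lemma 3.2 gives $L=0$. So there is a path $p\in A_i$ all of whose edges have $g_e>0$ and $g_e\ge f_e$. Hence

$$C^{i,*}\le\sum_{e\in p}\hat c^i_e(f_e)\le\sum_{e\in p}\hat c^i_e(g_e)=C^{i,(k)}.$$

For the last equality, each edge with $g_e>0$ lies on a shortest path for the lengths $\hat c^i_e(g_e)$. Its length is therefore the difference between the distances of its endpoints from $s_i$, and the sum telescopes. ∎

## 5 Conclusion and Future Work

Both the smoothness theorem and the externality theorem follow from the surplus that a large flow keeps over a small one on every cut. Taking the large flow to be the optimum avoids paying for a second equilibrium. Our proofs use the equilibrium condition on $\mathbf f$ only for type $i$, so the other agents may choose their paths arbitrarily.

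Lemma 3.2 allows every agent to cross each minimal cut $k$ times, including the agents of type $i$. A finer count for these agents might help with a problem raised in [8]: finding externality bounds that vanish with the mass of the adversarial agents.

## A Serial-parallel Width in Asymmetric Games

Let $G|_i$ be the network formed by the paths in $A_i$, with terminals $s_i,t_i$. Its minimal cuts are exactly the minimal $s_i$–$t_i$ cuts of $G$. Besides (W), the width hypothesis has two natural readings:

- **(a)** $\mathrm{SPW}(G|_i)\le k$.
- **(b)** $G$ is a network with its own terminals $s,t$, and $\mathrm{SPW}(G)\le k$.

**Proposition A.1.** *If $G$ is acyclic, then each of (a) and (b) implies (W).*

*Proof.* Let $S$ be a minimal $s_i$–$t_i$ cut, and let $p\in A$ meet $S$. By minimality, each $e\in S$ lies on a path $p_e\in A_i$ that meets $S$ only in $e$. Let $e'$ and $e''$ be the first and last edges of $S$ on $p$. Follow $p_{e'}$ up to $e'$, then $p$ up to $e''$, and then $p_{e''}$. By acyclicity, the result is a simple path $p'\in A_i$ containing $p\cap S$. So (a) gives $|p\cap S|\le k$.

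For (b), choose a path $P$ from $s$ to $s_i$ and a path $Q$ from $t_i$ to $t$. By acyclicity, the union of $P$, $G|_i$ and $Q$ is their series composition. If $F$ is its edge set, then $S\cup(E\setminus F)$ is an $s$–$t$ cut. For each $e\in S$, the path $Pp_eQ$ meets this cut only in $e$. Any minimal cut inside it therefore contains $S$. The simple path $Pp'Q$ contains $p\cap S$, so again $|p\cap S|\le k$. ∎

**Proposition A.2.** *There is an affine game with two types, on a network with cycles, in which (a) and (b) hold for both types with $k=5$, but (MP) and the conclusion of Theorem 4.1 both fail.*

*Proof.* Let $n=100$. The vertices are $u_1,\dots,u_{n+1}$ and $v_1,\dots,v_n$, with $s=u_{n+1}$ and $t=v_n$. The edges are as follows.

| Name | Edge | Range | True cost |
|---|---|---|---|
| down | $(u_{j+1},u_j)$ | $1\le j\le n$ | $0$ |
| rung | $(u_j,v_j)$ | $1\le j\le n$ | $x+j/n^2$ |
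| up | $(v_j,v_{j+1})$ | $1\le j<n$ | $1/n^2$ |
| back | $(v_j,u_{j+1})$ | $1\le j<n$ | $0$ |
| skip | $(u_{j+2},v_j)$ | $1\le j<n$ | $1$ |

Both types have mass $\frac12$. Type 1 travels from $s$ to $t$ and is unbiased, so all three parameter pairs in (MP) can be taken as $(1,\frac14)$. Type 2 travels from $u_1$ to $t$. It perceives each up edge as costing $1$ and all other edges correctly, so its biased-smoothness parameters can be taken as $(n^2,\frac14)$.

*Width.* Every edge leaving $\{u_1,\dots,u_j,v_1,\dots,v_{j-1}\}$ ends at $v_j$. A simple path to $t$ therefore cannot enter this set after visiting $v_j$. So from $v_j$, with $j<n$, it continues to $v_{j+1}$ either by the up edge or by the *detour* through $u_{j+1}$.

It follows that $G|_2$ is the first rung followed by $n-1$ blocks in series, each an up edge in parallel with a detour. Hence $\mathrm{SPW}(G|_2)=1$.

A simple $s$–$t$ path starts with an initial segment of the down edges and ends with a final segment of the up edges. In between, it takes a rung, or a skip edge, or a skip edge and one detour. Every edge lies on such a path, so $G$ is a network and $G|_1=G$. Because the segments are nested, a minimal cut contains at most one down edge and at most one up edge. Hence $\mathrm{SPW}(G)\le1+3+1=5$.

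*Costs.* An $s$–$t$ path with no skip edge uses exactly one rung, and costs the load on that rung plus $1/n$. Split type 1 evenly over these $n$ paths, and let type 2 take every detour. Each rung then has load $\frac12+\frac1{2n}$. Each type 1 agent pays $\frac12+\frac3{2n}<1$, and each detour costs less than $1$, so this is an equilibrium. Thus $C^{1,*}>\frac12$ and $SC_1>\frac14$.

With five units of type 1 alone, the even split is an equilibrium in which each agent pays $6/n$. So $C^{1,(5)}=6/n<C^{1,*}$ and $OPT(\mathbf G^{1,(5)})\le30/n$. The right side of (MP) is therefore at most

$$\frac12\cdot\frac{64}{9}\cdot\frac15\cdot\frac{30}{n}=\frac{64}{3n}<\frac14<SC_1 .\qquad∎$$
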